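\documentclass[12pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dual}{^\vee}
\newcommand{\proofpara}[1]{\medskip\noindent\emph{#1}}
\newcommand{\bib}[4]{\bibitem{#1} #2: \emph{#3}, #4.}

\begin{document}

\begin{center}
\textbf{\Large Postnikov-Stability of Vector Bundles: a Short Proof}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

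\begin{quote}{\small\scshape Abstract}
We give a short proof of the theorem of Hein and Ploog that the
$\mu$-semistable vector bundles of given Hilbert polynomial on a surface are
the stable objects of a Postnikov-datum. The proof works in every dimension
and every characteristic.
\end{quote}

\subsection*{Introduction}

Fix an algebraically closed field $k$, a smooth projective variety $X$ over
$k$ of dimension $n\geq1$, and a very ample divisor $H$. For surfaces in
characteristic zero, Hein and Ploog \cite[Theorem 4]{HP1} showed that finitely
many test objects single out, among all objects of $\Db(X)$, the
$\mu$-semistable vector bundles of given Hilbert polynomial. They first force
a complex to be a sheaf, by an induction over hyperplane sections based on
their Euler triangle. They then exclude torsion and singular points. Finally
they restrict to a curve, using Bogomolov's theorem, and apply Popa's effective
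form \cite{Popa} of Faltings' criterion \cite{Faltings}. The sequel \cite{HP2}
uses the Euler triangle and restriction to curves in all dimensions. It also
treats sheaves that are not locally free, and Gieseker semistability, which we
do not consider.

We replace these steps by two observations. First, a complex is a vector
bundle as soon as neither it nor its dual has cohomology sheaves in positive
degrees, and a Koszul complex reads this off from a few twists
(Section \ref{bundleconditions}). Second, all subsheaves that might destabilise
one of our bundles belong to one projective family. Pushing this family forward
to $X$ produces a single sheaf which maps to each of them, but whose slopes are
too large for it to map to a semistable bundle (Section \ref{testsheaf}).
The theorem is deduced in Section \ref{comparison}. We invoke no restriction
theorem and no form of Faltings' criterion.

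Several ingredients have precedents. Pushing forward a family twisted by a
large power of a polarisation goes back to Raynaud \cite{Raynaud}. Hein used it
to build test bundles on curves \cite{Hein1,Hein2}, and it also underlies the
Euler triangle. The closest construction is in \cite[\S2]{Hein2}, where the
slope of the push-forward is computed and tends to that of the members of the
family. There the family consists of candidates for an orthogonal bundle, and
Popa's theorem provides the vanishing. Here it consists of the destabilising
subsheaves, and an inequality of slopes is enough, as it is for elliptic curves
in \cite{Hein1}. Lemma \ref{koszul} is a variant for complexes of Mumford's
regularity lemma \cite[Lecture 14]{Mumford}. Detecting local freeness through
the derived dual is standard, see e.g.\ \cite[\S3]{Pos}. Two-term complexes of
sums of line bundles serve as test objects in \cite{ACK}.

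On notation: we write $\ko_X(1)=\ko_X(H)$, and $\omega$ for the canonical
bundle. For $E\in\Db(X)$, the cohomology sheaves are $\kh^j(E)$, the
hypercohomology groups are $H^j(E)$, of dimension $h^j(E)$, and $E\dual$ is the
derived dual. We put $\hom^j(A,B)=\dim\Hom(A,B[j])$. Sheaves are coherent, and
points are closed. The slope of a sheaf of positive rank is
$\mu(F)=c_1(F).H^{n-1}/\rk(F)$. By Riemann--Roch it is an affine function of
the ratio of the two leading coefficients of the Hilbert polynomial
$\chi(F(t))$. Semistable means non-zero, torsion free and $\mu$-semistable.

Besides Serre's theorems, Harder--Narasimhan filtrations and the projectivity
of Quot schemes, we use two standard finiteness results. The first is also the
starting point of the proof in \cite{HP1}.
\begin{itemize}
\item[(B)] The semistable sheaves with a given Hilbert polynomial form a
bounded family. In particular, there is an $l_0$ such that all of them satisfy
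$H^j(E(l))=0$ for $j>0$ and $l\geq l_0$. See \cite[Theorem 3.3.7]{HL} in
characteristic zero and \cite[Theorem 4.2]{Langer} in general.
\item[(G)] Grothendieck's lemma: the torsion free quotients of a fixed sheaf
whose slope is at most a given constant form a bounded family. In particular,
they have finitely many Hilbert polynomials. See \cite[Lemma 1.7.9]{HL}.
\end{itemize}

\subsection*{P-stability}

The following notion is due to \cite{HP1}.

\begin{definition}
A \emph{P-datum} $(C_\bullet,N)$ consists of objects $C_d,\dots,C_e\in\Db(X)$
and integers $N_i^j\geq0$, almost all zero. An object $E$ is \emph{P-stable}
for this datum if
\begin{itemize}
\item[(a)] $\hom^j(E,C_i)=N_i^j$ for all $i$ and $j$, and
\item[(b)] there are maps making $C_d\to\dots\to C_0$ a complex which has a
convolution (an iterated cone) $K$ with $\Hom^*(E,K)=0$.
\end{itemize}
\end{definition}

\begin{remark}
If $d=0$ and $C_0=0$, then $K=0$ and (b) always holds. Only the conditions
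called \emph{passive} in \cite{HP1} remain, as in the datum for curves of
\cite[\S1.2]{HP1}. Given $B_1,\dots,B_r\in\Db(X)$, put
$C_{-i}:=B_i\otimes\omega[n]$. Serre duality gives
$\hom^j(E,C_{-i})=\hom^{-j}(B_i,E)$. Hence prescribing all the numbers
$\hom^j(B_i,E)$, almost all as zero, defines a P-datum.
\end{remark}

\section{The comparison theorem}\label{comparison}

The case $n=2$, $\mathrm{char}(k)=0$ of the following statement is
\cite[Theorem 4]{HP1}.

\begin{theorem}\label{main}
For every polynomial $p$ there is a P-datum $(C_\bullet,N)$ such that the
following are equivalent for all $E\in\Db(X)$:
\begin{itemize}
\item[(i)] $E$ is a vector bundle, $\mu$-semistable with respect to $H$, with
Hilbert polynomial $p$.
\item[(ii)] $E$ is P-stable for $(C_\bullet,N)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\km$ be the class of bundles in (i). If it is empty, we impose the
impossible condition $\hom(0,E)=1$. Otherwise let $\mu$ be the common slope of
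its members. By the remark, it suffices to find finitely many objects $B_i$
such that the numbers $\hom^j(B_i,E)$ are the same for all $E\in\km$, and such
that every object with these numbers lies in $\km$.

\proofpara{The test objects.}
For $E\in\km$, the bundle $E\dual\otimes\omega$ is semistable with Hilbert
polynomial $(-1)^np(-t)$. Apply (B) to $E$ and to $E\dual\otimes\omega$. By
Serre duality, we get an integer $m$ such that for all $E\in\km$ and
$l\geq m-n$
\begin{equation}\label{table}
\begin{aligned}
H^j(E(l))&=0 \ \text{ for } j\neq0, &\qquad h^0(E(l))&=p(l),\\
H^j(E(-l))&=0 \ \text{ for } j\neq n, &\qquad h^n(E(-l))&=(-1)^np(-l).
\end{aligned}
\end{equation}
Put $V:=\omega(m)^{\oplus q}$ with $q:=(-1)^np(-m)$. Let $T$ be the sheaf which
Proposition \ref{test} attaches to $V$ and $\mu$. Choose a presentation
\[ \ko_X(-v)^{\oplus\beta}\stackrel{\varphi}{\longrightarrow}
   \ko_X(-u)^{\oplus\alpha}\longrightarrow T\longrightarrow0
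   \qquad\text{with } u,v\geq m, \]
and let $W$ be the cone of $\varphi$. For every sheaf $E$, the long exact
sequence of this cone begins
\begin{equation}\label{les}
0\to\Hom(W,E)\to H^0(E(u))^{\oplus\alpha}\to H^0(E(v))^{\oplus\beta}
 \to\Hom^1(W,E)\to\cdots,
\end{equation}
so that $\Hom(W,E)=\Hom(T,E)$. Our test objects are $W$ and the line bundles
$\ko_X(\pm l)$ with $m-n\leq l\leq m$.

\proofpara{The numbers are constant on $\km$.}
For the line bundles this is \eqref{table}. For $E\in\km$,
Proposition \ref{test}(a) gives $\Hom(W,E)=\Hom(T,E)=0$. Then \eqref{table} and
\eqref{les} yield
\[ \hom^1(W,E)=\beta p(v)-\alpha p(u),\qquad
   \hom^j(W,E)=0\ \text{ for } j\neq1. \]

\proofpara{The numbers characterise $\km$.}
Suppose that $E\in\Db(X)$ satisfies \eqref{table} for $m-n\leq l\leq m$, and
that $\Hom(W,E)=0$. By Proposition \ref{bundle}, $E$ is a subbundle of $V$. Its
Hilbert polynomial agrees with $p$ at $n+1$ integers, so it equals $p$, and
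$\mu(E)=\mu$. If $E$ were not semistable, it would have a subsheaf $F$ with
$\mu(F)>\mu$ and $E/F$ torsion free. As $V/E$ is locally free, $V/F$ would be
torsion free too. Proposition \ref{test}(b) would then give
\[ 0\neq\Hom(T,F)\subset\Hom(T,E)=\Hom(W,E)=0, \]
a contradiction. Hence $E\in\km$.
\end{proof}

\begin{remark}
The datum consists of at most $2n+3$ non-zero objects, and all its conditions
are passive. Thus P-stability for it is decided by dimensions alone. On the
other hand, the proof produces no object orthogonal to $E$, and it gives no
bound for the size of $T$.
\end{remark}

\section{Bundle conditions for complexes}\label{bundleconditions}

\begin{lemma}\label{koszul}
Let $A\in\Db(X)$ satisfy $H^j(A(-i))=0$ for all $j>0$ and $0\leq i\leq n$.
Then $\kh^j(A)=0$ for $j>0$, and $\kh^0(A)$ is globally generated.
\end{lemma}

\begin{proof}
Given a point $x$, choose $n$ divisors in $|H|$ through $x$ whose intersection
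$Z$ is finite. The Koszul resolution of $\ko_Z$ gives a spectral sequence
\[ E_1^{-i,j}=H^j(A(-i))^{\oplus\binom{n}{i}}\ \Longrightarrow\
   H^{j-i}(A\otimes^{\mathrm L}\ko_Z),\qquad 0\leq i\leq n. \]
Its terms vanish for $j>0$. Hence $H^t(A\otimes^{\mathrm L}\ko_Z)=0$ for $t>0$,
and the map $H^0(A)\to H^0(A\otimes^{\mathrm L}\ko_Z)$ is onto.

Suppose that $A$ has no cohomology sheaves in degrees above $t$. As the tensor
product is right exact and $Z$ is finite, we have
\[ H^t(A\otimes^{\mathrm L}\ko_Z)=H^0(\kh^t(A)|_Z). \]
If $t>0$, Nakayama's lemma shows that $\kh^t(A)$ vanishes at the arbitrary
point $x$. So we can descend to $t=0$. There the surjectivity above and
Nakayama's lemma show that global sections generate $\kh^0(A)$ at $x$.
\end{proof}

\begin{proposition}\label{bundle}
Let $E\in\Db(X)$ and $m\in\mathbb Z$. Assume that for $m-n\leq l\leq m$
\[ H^j(E(l))=0\ \text{ for } j>0,\qquad H^j(E(-l))=0\ \text{ for } j<n. \]
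Then $E$ is a vector bundle. It embeds into $\omega(m)^{\oplus q}$ with locally
free quotient, where $q=h^n(E(-m))$.
\end{proposition}

\begin{proof}
Put $A:=E\dual\otimes\omega(m)$. By Serre duality, $H^j(A(-i))$ is dual to
$H^{n-j}(E(i-m))$. So Lemma \ref{koszul} applies both to $E(m)$ and to $A$, and
neither $E$ nor $E\dual$ has cohomology sheaves in positive degrees.

Over the regular local ring $\ko_{X,x}$, represent $E$ by a bounded complex of
finite free modules whose differentials vanish modulo the maximal ideal. By
Nakayama's lemma, such a complex has non-zero cohomology at its highest
non-zero term. Hence it has no terms of positive degree. The same applies to
the dual complex, so there are no terms of negative degree either. Thus $E$ is
a vector bundle.

By Lemma \ref{koszul}, the bundle $A$ is generated by its $h^0(A)=q$ sections.
Dualising the surjection $\ko_X^{\oplus q}\to A$ and tensoring with $\omega(m)$
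gives the embedding.
\end{proof}

\section{The test sheaf}\label{testsheaf}

In this section we fix a vector bundle $V$ on $X$ and a rational number $\mu$.
Direct images are not derived.

\begin{lemma}\label{average}
Let $S$ be a projective scheme and $\kf\subset\pr_X^*V$ a subsheaf on
$S\times X$ whose quotient is flat over $S$. Assume that the fibre
$F_s\subset V$ is non-zero of slope $>\mu$ for every point $s\in S$. Then there
is a finite direct sum $T$ of semistable sheaves of slopes $>\mu$ such that
$\Hom(T,F_s)\neq0$ for all $s\in S$.
\end{lemma}

\begin{proof}
The hypotheses pass to closed subschemes of $S$. By Noetherian induction, it is
therefore enough to take $S$ integral, and to find one semistable sheaf $T$ of
slope $>\mu$ with $\Hom(T,F_s)\neq0$ for all $s$ in a non-empty open set.
Let $P$ be the common Hilbert polynomial of the $F_s$. Choose a very ample line
bundle $L$ on $S$ and put
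\[ G_l:=\pr_{X*}(\kf\otimes\pr_S^*L^l)\ \subset\ H^0(S,L^l)\otimes V. \]

\proofpara{The slope of $G_l$.}
Fix $t$ so large that $\kf(t):=\kf\otimes\pr_X^*\ko_X(t)$ has no higher direct
images on $S$. Then $U_t:=\pr_{S*}\kf(t)$ is a vector bundle of rank $P(t)$.
For $l\gg0$, the sheaf $\kf\otimes\pr_S^*L^l$ has no higher direct images on
$X$. Computing the Euler characteristic of $\kf(t)\otimes\pr_S^*L^l$ through
either projection gives
\[ \frac{\chi(X,G_l(t))}{\chi(S,L^l)}
   =\frac{\chi(S,U_t\otimes L^l)}{\chi(S,L^l)}
   \ \longrightarrow\ \rk(U_t)=P(t)\qquad(l\to\infty). \]
Using $n+1$ values of $t$, we see that the Hilbert polynomial of $G_l$, divided
by $\chi(S,L^l)$, converges to $P$ coefficient by coefficient. Hence $G_l$ has
positive rank for $l\gg0$, and $\mu(G_l)\to\mu(F_s)>\mu$.

Fix $l$ with $\mu(G_l)>\mu$. The sheaf $G_l$ is torsion free, and the first
step $T\subset G_l$ of its Harder--Narasimhan filtration is semistable of slope
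$\mu(T)\geq\mu(G_l)>\mu$.

\proofpara{Maps from $T$ to the fibres.}
Trivialise the fibre of $L^l$ at a point $s$. Evaluation at $s$ is then a map
$H^0(S,L^l)\otimes V\to V$. It sends $G_l$ into $F_s$, by the definition of
$G_l$, and so it restricts to a map $T\to F_s$. Write some non-zero local
section of $T$ as $\sum\sigma_i\otimes w_i$, with non-zero
$\sigma_i\in H^0(S,L^l)$ and $k$-linearly independent local sections $w_i$ of
$V$. Its image $\sum\sigma_i(s)w_i$ is non-zero whenever $\sigma_1(s)\neq0$.
As $S$ is reduced, this holds on a non-empty open set.
\end{proof}

\begin{proposition}\label{test}
There is a sheaf $T$ on $X$ with the following properties:
\begin{itemize}
\item[(a)] $\Hom(T,E)=0$ for every semistable sheaf $E$ of slope $\mu$.
\item[(b)] $\Hom(T,F)\neq0$ for every non-zero subsheaf $F\subset V$ such that
$\mu(F)>\mu$ and $V/F$ is torsion free.
\end{itemize}
\end{proposition}

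\begin{proof}
For $F$ as in (b) we have
$c_1(V/F).H^{n-1}<c_1(V).H^{n-1}-\mu\rk(F)$ and $\rk(F)\leq\rk(V)$. So the
slopes of the non-zero quotients $V/F$ are bounded above. By (G), the $V/F$
have only finitely many Hilbert polynomials. Let $S$ be the disjoint union of
the corresponding Quot schemes of $V$, and $\kf$ the universal subsheaf. The
scheme $S$ is projective. Every fibre $F_s$, whether or not $V/F_s$ is torsion
free, has the Hilbert polynomial of some $F$ as in (b), and hence has slope
$>\mu$. Lemma \ref{average} now gives a sheaf $T$ satisfying (b). It also
satisfies (a), since a semistable sheaf has no non-zero map to a semistable
sheaf of smaller slope.
\end{proof}

\begin{thebibliography}{99}

\bib{ACK}{L.~\'Alvarez-C\'onsul, A.~King}{A functorial construction of moduli
of sheaves}{Invent.\ Math.\ 168 (2007), 613--666}

\bib{Faltings}{G.~Faltings}{Stable $G$-bundles and projective
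connections}{J.\ Algebraic Geom.\ 2 (1993), 507--568}

\bib{Hein1}{G.~Hein}{Raynaud's vector bundles and base points of the
generalized Theta divisor}{arXiv:math/0607338}

\bib{Hein2}{G.~Hein}{Raynaud vector bundles}{arXiv:0706.3970}

\bib{HP1}{G.~Hein, D.~Ploog}{Postnikov-Stability for
Complexes}{arXiv:0704.2512, version of April 2007}

\bib{HP2}{G.~Hein, D.~Ploog}{Postnikov-Stability versus Semistability of
Sheaves}{arXiv:0901.1554}

\bib{HL}{D.~Huybrechts, M.~Lehn}{The geometry of moduli spaces of
sheaves}{2nd ed., Cambridge University Press, 2010}

\bib{Langer}{A.~Langer}{Semistable sheaves in positive
characteristic}{Ann.\ of Math.\ 159 (2004), 251--276}

\bib{Mumford}{D.~Mumford}{Lectures on curves on an algebraic
surface}{Princeton University Press, 1966}

\bib{Popa}{M.~Popa}{Dimension estimates for Hilbert schemes and effective base
point freeness on moduli spaces of vector bundles on curves}{Duke Math.\ J.\
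107 (2001), 469--495}

\bib{Pos}{L.~Positselski}{All strictly exceptional collections in
$D^b_{\mathrm{coh}}(\mathbb P^m)$ consist of vector
bundles}{arXiv:alg-geom/9507014}

\bib{Raynaud}{M.~Raynaud}{Sections des fibr\'es vectoriels sur une
courbe}{Bull.\ Soc.\ Math.\ France 110 (1982), 103--125}

\end{thebibliography}

\end{document}
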